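\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\z}{\zeta}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\tc}{t_{\rm cr}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{Non-Intersecting Brownian Motions Beyond the Critical Window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
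Claeys, Neuschel and Venker found the Airy line ensemble inside the spectrum of $n$ non-intersecting Brownian motions whose initial density vanishes to order $\kappa>2$, at times within $\O(n^{-1/3})$ of a critical time $\tc$. We determine how far this behavior extends and what replaces it. Airy statistics occur exactly at those times $|t-\tc|\ll n^{-2/(3\kappa)}$ which avoid an explicit set of collision times. Sine statistics hold everywhere near the critical point exactly when $t-\tc\gg n^{-1/(2\kappa-1)}$. We identify the labels of the Airy paths, prove that they converge as random functions, and find the size of the mesoscopic gap above them. Finally, we compute the upper tail of the top Airy path on all scales between the microscopic and the macroscopic one. It crosses over from the Tracy--Widom exponent $3/2$ to the exponent $(\kappa+4)/2$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

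Let $B(t)$ be a Brownian motion on the $n\times n$ Hermitian matrices, with $\E|B_{ij}(t)|^2=t$, and let $X_1(0)\le\dots\le X_n(0)$ be deterministic. The eigenvalues $X_1(t)\le\dots\le X_n(t)$ of $\diag(X(0))+n^{-1/2}B(t)$ are called non-intersecting Brownian motions (NIBM). They form a determinantal process with kernel \cite{KT,CNV}
\begin{equation}\label{Kn}
K_{n,s,t}(x,y)=\frac{n}{(2\pi i)^2\sqrt{st}}\int dz\oint dw\,
\frac{P_n(z)}{P_n(w)}\frac{e^{\frac{n(z-y)^2}{2t}-\frac{n(w-x)^2}{2s}}}{z-w}-p_{(s-t)/n}(x-y).
\end{equation}
Here $P_n(z)=\prod_j(z-X_j(0))$, the variable $z$ runs over a vertical line, and $w$ runs over loops around the zeros of $P_n$ which avoid this line. We write $p_\tau$ for the centered Gaussian density of variance $\tau>0$, and set $p_\tau=0$ for $\tau\le0$.

If the limiting initial density has a zero of sufficiently high order, then this zero survives up to a critical time. Claeys, Neuschel and Venker \cite{CNV} showed that the Airy line ensemble generically appears at that moment, although no macroscopic gap is present. Their theorem concerns a time window of length $\O(n^{-1/3})$ and a spatial window slightly larger than $n^{-2/3}$. The subject of this paper is what happens outside these windows.

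We keep the first two assumptions of \cite{CNV} and place the zero at the origin.

\medskip
\noindent\textbf{Assumption 1.} The probability measure $\mu$ has compact support and a density $\psi$ which is continuous on the support. We have $\psi(s)\sim c_*|s|^\kappa$ as $s\to0$, with $\kappa>2$ and $c_*>0$.

\medskip
\noindent\textbf{Assumption 2.} The distribution functions of $\mu_n=\frac1n\sum_j\delta_{X_j(0)}$ and $\mu$ satisfy $|F_n-F|\le M/n$ on $\R$, for a constant $M$.
\medskip

These assumptions are in force throughout. We set
\[
G(z)=\int\frac{d\mu(s)}{z-s},\qquad q(z)=\int\frac{d\mu(s)}{|z-s|^2},\qquad \tc=\frac1{q(0)},\qquad I=-\int\frac{d\mu(s)}{s^3},
\]
and we always work in the Airy case $I>0$. The case $I<0$ follows by reflection. The critical point is $y_{\rm cr}=\tc G(0)$. A third assumption in \cite{CNV} keeps the initial points at distance at least ${\rm const}\cdot n^{-1/(\kappa+1)}$ from $0$. We do not make it.

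We recall a result of Biane \cite{Biane}. Let $\eta_t(x)=\inf\{\eta>0:q(x+i\eta)\le1/t\}$. The map $z\mapsto z+tG(z)$ is injective on $\{x+i\eta:\eta\ge\eta_t(x)\}$ and takes the graph of $\eta_t$ onto $\R$. If $\Phi_t(x)$ denotes the image of $x+i\eta_t(x)$, then the limiting density of the paths at time $t$ and position $\Phi_t(x)$ is $\eta_t(x)/(\pi t)$.

All our scalings have the same form. A \emph{frame} consists of a starting point $x$, a time $t$, a length $L$ and a velocity $g$, all of which may depend on $n$. With $\beta=nL^2/t$ and $t(\tau)=t(1+\tau/\beta)$, the rescaled paths and initial points are
\begin{equation}\label{frame}
U_j(\tau)=\frac\beta L\bigl(X_j(t(\tau))-x-g\,t(\tau)\bigr),\qquad a_j=\frac{X_j(0)-x}{L},\qquad \xi_n=\sum_j\delta_{a_j}.
\end{equation}
We write $\widehat K_n$ for the kernel of the paths $U_j$, in the gauge specified in Section \ref{sec:contours}.

To describe the limits, let $E$ be an entire function with real zeros and put
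\begin{equation}\label{JE}
J^E_{\tau_1,\tau_2}(u,v)=\frac1{(2\pi i)^2}\int_\Sigma d\z\int_{\Gamma_-\cup\Gamma_+}d\w\,
\frac{E(\z)}{E(\w)}\,\frac{e^{-\tau_2\z^2/2-v\z+\tau_1\w^2/2+u\w}}{\z-\w}.
\end{equation}
Here $\Sigma=c+i\R$, and $\Gamma_\pm$ is the positively oriented boundary of the region
\[
\{\w:\ \pm(\Re\w-c)\ge\delta,\ \ (\Im\w)^2\le r^2+(\Re\w-c)^2/3\}.
\]
The parameters $c\in\R$ and $r,\delta>0$ are \emph{admissible} if $E$ has no zero in $[c-\delta,c+\delta]$ and $r^{-1}\Im(E'/E)(c+ir)>\max(\tau_1,\tau_2)$. For the functions $E$ below, we will see that the integral converges and is the same for all admissible choices. We define
\begin{gather*}
\mathbb K^E_{\tau_1,\tau_2}(u,v)=J^E_{\tau_1,\tau_2}(u,v)-p_{\tau_1-\tau_2}(u-v),\\
\mathbb K^{\sin}_{\tau_1,\tau_2}(u,v)=\frac1{2\pi i}\int_{-i}^ie^{(\tau_1-\tau_2)\z^2/2+(u-v)\z}d\z-p_{\tau_1-\tau_2}(u-v).
\end{gather*}
The second is the extended sine kernel. For $E=e^{\z^3/3}$ the contour $\Gamma_+$ does not contribute, and $\mathbb K^E$ is the extended Airy kernel of \cite{CNV} at the times $\tau_j/2$.

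A point configuration $\xi$ \emph{has density} $\varrho\ge0$ if $\xi(D)-\varrho|D|$ is bounded over all bounded intervals $D$. Density zero means that $\xi$ is finite. For $\xi$ of any density, the product
\[
S_\xi(\z)=\z^{\xi(\{0\})}\lim_{R\to\infty}\prod_{a\in\xi,\ 0<|a|\le R}(1-\z/a)
\]
defines an entire function. The local behavior is governed by the quantities
\begin{equation}\label{param}
\ell=(nI)^{-1/3},\qquad \lambda_n=n\ell^2\Bigl(\frac1{t_n}+\Re G'(x_n+i\ell)\Bigr),\qquad\varrho_n=n\ell\,\psi(x_n).
\end{equation}
Our first result covers every way of approaching the critical point.

\begin{thm}\label{thm:local}
Let $x_n\to0$ and $t_n\to\tc$, and consider frames with starting point $x_n$ and time $t_n$. In parts (1) and (2), take $g=\Re G(x_n+iL)+IL^2$ and assume that $\xi_n\to\xi$ vaguely, which always holds along a subsequence. All limits are locally uniform in $u,v,\tau_1,\tau_2$.
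\begin{enumerate}
\item {\rm(Front.)} Let $\lambda_n\to\lambda\in\R$, $\varrho_n\to\varrho<\infty$ and $L=\ell$. Then $\xi$ has density $\varrho$, and $\widehat K_n\to\mathbb K^E$ with $E(\z)=e^{\z^3/3+\lambda\z^2/2}S_\xi(\z)$.
\item {\rm(Crystal.)} Let $\lambda_n\to+\infty$, $\varrho_n/\sqrt{\lambda_n}\to\varrho<\infty$ and $L=\ell/\sqrt{\lambda_n}$. Then $\xi$ has density $\varrho$, and $\widehat K_n\to\mathbb K^E$ for $\tau_1,\tau_2<1$, with $E(\z)=e^{\z^2/2}S_\xi(\z)$.
\item {\rm(Bulk.)} Let $L=\eta_{t_n}(x_n)$ and $g=\Re G(x_n+iL)$, so that the frame is centered at $\Phi_{t_n}(x_n)$. If $nL(L^2+\psi(x_n))\to\infty$, then $\widehat K_n\to\mathbb K^{\sin}$.
\item {\rm(Completeness.)} For any $y_n\to y_{\rm cr}$, the points $x_n=\Phi_{t_n}^{-1}(y_n)$ tend to $0$. Every subsequence has a further subsequence along which one of (1)--(3) applies and the coordinate of $y_n$ in the corresponding frame is bounded.
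\end{enumerate}
\end{thm}

\begin{rmk}\leavevmode
\begin{enumerate}
\item For $x_n=0$ and $t_n=\tc$ we have $\lambda=\varrho=0$ and $g=G(0)+o(n^{-2/3})$, by \eqref{G1} below. Part (1) then gives the limit in \cite[Theorem 1.2]{CNV}. The third assumption of \cite{CNV} is replaced by the necessary and sufficient condition $n^{1/3}\min_j|X_j(0)|\to\infty$.
\item If the initial points are the $j/n$-quantiles of $\mu$ and $\varrho>0$, then $\xi$ is a lattice. In part (1) we get $E(\z)=e^{\z^3/3+\lambda\z^2/2}\sin(\pi\varrho\z-\vartheta)$ for some $\vartheta$, up to a constant factor. This describes an Airy edge running into a periodic row of paths.
\end{enumerate}
\end{rmk}

The picture is that of an Airy front which sweeps through a dilute family of paths and absorbs them one after another. It reaches the starting point $x$ at the time
\[
T_n(x)=-1/\Re G'(x+i\ell).
\]
We will see that, uniformly for $x=\O(n^{-2/(3\kappa)})$,
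\begin{equation}\label{Tn}
T_n(0)=\tc+o(n^{-1/3}),\qquad T_n'(x)=2I\tc^2+o(1).
\end{equation}
The \emph{collision times} are the numbers $T_n(X_j(0))$ with $|X_j(0)|\le n^{-2/(3\kappa)}$, and $\mathcal T_n$ denotes the set of these times. In the next theorem, processes are identified if they differ by shifts, shears or Brownian scaling.

\begin{thm}\label{thm:life}
Let $t_n\to\tc$.
\begin{enumerate}
\item The Airy line ensemble is the limit in Theorem \ref{thm:local} for some sequence $x_n$ if and only if
\[
n^{\frac2{3\kappa}}|t_n-\tc|\to0\qquad\text{and}\qquad n^{1/3}\operatorname{dist}(t_n,\mathcal T_n)\to\infty.
\]
\item The extended sine process is the only limit in Theorem \ref{thm:local}, over all sequences $x_n$ and all subsequences, if and only if
\[
n^{\frac1{2\kappa-1}}(t_n-\tc)\to+\infty.
\]
\end{enumerate}
\end{thm}

There are thus four time scales,
\[
n^{-1/3}\ \ll\ n^{-1/(\kappa+1)}\ \ll\ n^{-2/(3\kappa)}\ \ll\ n^{-1/(2\kappa-1)},
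\]
which merge as $\kappa\downarrow2$. They correspond to the window of \cite{CNV}, the first collision, the end of the Airy front, and the onset of sine statistics everywhere. If $n^{-1/3}\ll s_n\ll n^{-2/(3\kappa)}$, then the interval $|t-\tc|\le s_n$ contains $\O(1+ns_n^{\kappa+1})=o(n^{1/3}s_n)$ collision times. Airy statistics are therefore present during all but a vanishing fraction of it.

In \cite[Theorem 1.4]{CNV}, the particle following the Airy$_2$ process is defined at each time as the largest one below a threshold, and it converges in finite-dimensional distributions. The gap above it is shown to be at least of order $n^{\e-2/3}$, for $\e<\min(\frac{\kappa-2}{6(\kappa+1)},\frac1{15})$. We identify the path, and we show that its label increases at each collision.

\begin{thm}\label{thm:paths}
In Theorem \ref{thm:local} (1), suppose that $\varrho=0$. Fix $K\ge0$ larger than all points of $\xi$, and let $k=k_n=\#\{j:a_j\le K\}$.
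\begin{enumerate}
\item The paths $(U_k,U_{k-1},\dots)$ converge in law, locally uniformly in $\tau$, to the ordered paths of the determinantal process with kernel $\mathbb K^E$. If $\xi$ is empty and $\lambda=0$, the limit is $(\mathrm A_j(\tau/2)-\tau^2/4)_{j\ge1}$, where $\mathrm A$ is the stationary Airy line ensemble.
\item If $\xi$ is empty, then in probability
\[
\frac{X_{k+1}(t_n)-X_k(t_n)}{(X_{k+1}(0)-x_n)^2}\to I\tc .
\]
\end{enumerate}
\end{thm}

Under the assumptions of \cite{CNV}, the gap is therefore of exact order $n^{-2/(\kappa+1)}$. To move beyond it, the Airy path has to push other paths ahead of itself. Our last theorem gives the cost of this on all scales at once.

\begin{thm}\label{thm:tail}
Let $x_n=\O(n^{-2/(3\kappa)})$ and $\lambda_n=\O(1)$. Use the frame of Theorem \ref{thm:local} (1), and let $k=\#\{j:a_j\le0\}$. If $u_n\to\infty$ and $u_n=o(n^{2/3})$, then
\begin{equation}\label{tail}
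-\log\P\bigl(U_k(0)>u_n\bigr)=(1+o(1))\sum_{j\ge k}\int_{a_j}^\infty(u_n-b^2)_+\,db .
\end{equation}
\end{thm}

For $x_n=0$ and $t_n=\tc$, the two ends of the range in \eqref{tail} read
\[
-\log\P\bigl(X_k(\tc)>y_{\rm cr}+I\tc L^2\bigr)\sim
\begin{cases}
\frac43\,I\,nL^3,& n^{-1/3}\ll L\le\min_j|X_j(0)|,\\[4pt]
\dfrac{2c_*I\,n^2L^{\kappa+4}}{(\kappa+1)(\kappa+2)(\kappa+4)},& n^{-1/(\kappa+1)}\ll L\ll1.
\end{cases}
\]
The first line is the Tracy--Widom tail. For $L$ of order $n^{-1/(\kappa+1)}$, the rate function is piecewise analytic and depends on the individual initial points.

\begin{rmk}
We do not prove rates of convergence, so the error bound in \cite[Theorem 1.2]{CNV} is not contained in our results. We also do not treat the lower tail of $U_k$, the Pearcey case $I=0$, or $\kappa\le2$.
\end{rmk}

We now compare with earlier work. Airy statistics next to a macroscopic gap were obtained in \cite{Sh,CP}. The propagation of zeros of the density was studied in \cite{CKLW}, and the boundaries of sine universality in \cite{CNV1}. After \cite{CNV}, the closest result is that of Neuschel and Venker \cite{NV}. They allow an $n$-dependent starting point, provided that $\int|x_n-s|^{-5}d\mu_n(s)$ is bounded. In our setting this forces $\kappa\ge4$ and $x_n=\O(n^{-4/(5\kappa)})$, and it excludes collisions. They remark, without proof, that the exponent $5$ can be lowered to $3+\e$. This would come close to the ``if'' part of Theorem \ref{thm:life} (1).

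For finite $\xi$, the front kernels are the Airy kernels with outliers of \cite{BBP,ADvM}. See \cite{CH,Di} for the associated line ensembles. Kernels built from canonical products go back to Katori and Tanemura \cite{KT}, and are developed further in \cite{AL}. Up to time inversion, the crystal kernels are of their type, and the lattice case is due to Johansson \cite{J04}. Deviations of the largest eigenvalue of deformed Gaussian matrices are studied in \cite{Ma,WY}. Theorem \ref{thm:tail} concerns an interior eigenvalue, and the number of displaced paths may be unbounded.

Several of our tools are borrowed. Obtaining the sine kernel as a residue is the method of \cite{J01}. Moving a Fredholm determinant to a contour is familiar from \cite{TW}. The use of log-concavity to control the increments of NIBM is taken from Wu \cite{Wu}.

Section \ref{sec:G} contains an expansion of $G$ which needs no smoothness of $\psi$. Theorems \ref{thm:local} and \ref{thm:life} are proved in Section \ref{sec:local}, Theorem \ref{thm:paths} in Section \ref{sec:paths}, and Theorem \ref{thm:tail} in Section \ref{sec:tail}. We write $C$ and $c_1$ for positive constants independent of $n$, and $\C_+$ for the upper half plane.

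\section{The Stieltjes Transform near the Critical Point}\label{sec:G}

For $\w=x+i\eta\in\C_+$, the identity $|\w-s|^2=(z-\w)(z-\bar\w)-(z-s)(z+s-2x)$ gives
\begin{equation}\label{rep}
\begin{gathered}
G(z)=\Re G(\w)-q(\w)(z-x)+(z-\w)(z-\bar\w)\Theta_\w(z),\\
\Theta_\w(z)=\int\frac{d\mu(s)}{|\w-s|^2(z-s)}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:Theta}
As $\w=x+i\eta\to0$ in $\C_+$, we have locally uniformly in $\z\in\C_+$
\[
\Theta_\w(x+\eta\z)=I+\frac{\pi\psi(x)}{\eta^2(\z+i)}+o\Bigl(1+\frac{\psi(x)}{\eta^2}\Bigr).
\]
\end{lemma}

\begin{proof}
For $|s|>2|\w|$ the integrand is $\O(|s|^{-3})$, which is $\mu$-integrable because $\kappa>2$. This part tends to $I$ by dominated convergence. The rest equals
\[
\frac1{\eta^2}\int_{|x+\eta b|\le2|\w|}\frac{\psi(x+\eta b)\,db}{(1+b^2)(\z-b)} .
\]
By passing to subsequences, it suffices to consider two cases. If $x=\O(\eta)$, then both this expression and $\psi(x)/\eta^2$ are $\O(\eta^{\kappa-2})$. If $\eta=o(|x|)$, then $\psi(x+\eta b)/\psi(x)$ is bounded on the domain of integration and tends to $1$ for fixed $b$. We conclude by using $\int_\R\frac{db}{(1+b^2)(\z-b)}=\frac\pi{\z+i}$.
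\end{proof}

Abbreviate $\psi=\psi(x)$. Differentiating \eqref{rep} at $z=\w$ yields
\begin{equation}\label{G12}
G'(\w)=-q(\w)+2iI\eta+\frac{\pi\psi}\eta+o\Bigl(\eta+\frac\psi\eta\Bigr),\qquad G''(\w)=2I+o\Bigl(1+\frac\psi{\eta^2}\Bigr).
\end{equation}
We also have $\partial_\eta q(\w)=2\Im\Theta_\w(\w)=-\pi\psi/\eta^2+o(1+\psi/\eta^2)$. Integrating this and using \eqref{G12}, we get, as $x,\eta,\eta'\to0$,
\begin{equation}\label{q}
q(x+i\eta)=-\Re G'(x+i\eta')+\frac{\pi\psi}\eta+o\Bigl(\eta+\eta'+\frac\psi\eta+\frac\psi{\eta'}\Bigr).
\end{equation}
Finally, integrating $G''$ along the segments from $0$ to $x+i|x|$ and from there to $\w$ gives
\begin{equation}\label{G1}
G'(\w)=-\frac1{\tc}+2I\w+o\Bigl(|\w|+\frac\psi\eta\Bigr).
\end{equation}
For $x=\O(n^{-2/(3\kappa)})$ we have $\psi=\O(\ell^2)$, so \eqref{G12} and \eqref{G1} prove \eqref{Tn}.

To a frame we attach the functions
\[
E_n(\z)=e^{\beta\z^2/2-nLg\z}\prod_j(\z-a_j),\qquad V_n=E_n'/E_n .
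\]

\begin{prop}\label{prop:V}
The following limits hold locally uniformly on $\C_+$.
\begin{enumerate}
\item[(a)] In Theorem \ref{thm:local} (1) and (2), $\xi$ has density $\varrho$, $V_n\to E'/E$ and $\beta\to\infty$. The function $S_\xi'/S_\xi$ is bounded on $\{\Im\z\ge1\}$.
\item[(b)] In Theorem \ref{thm:local} (3), $\beta\to\infty$. With $\Lambda=nL(IL^2+\psi(x_n))$, every subsequence has a further one along which
\[
V_n(\z)/\Lambda\to(\z^2+1)\Bigl(1-\sigma+\frac{\pi\sigma}{\z+i}\Bigr)\quad\text{for some }\sigma\in[0,1].
\]
\item[(c)] Let $x_n=\O(n^{-2/(3\kappa)})$, $\lambda_n=\O(1)$, $g=\Re G(x_n+i\ell)+I\ell^2$ and $\ell\ll L\ll1$. With $\Lambda=(L/\ell)^3$, we have $V_n(\z)/\Lambda\to\z^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\w=x_n+iL$, $\gamma=nIL^3$ and $\varrho'=nL\psi(x_n)$. Put $D_n(b)=n(F_n-F)(x_n+Lb)$, so that $|D_n|\le M$. Integration by parts, \eqref{rep} and Lemma \ref{lem:Theta} give
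\begin{multline}\label{V}
V_n(\z)=nL(\Re G(\w)-g)+nL^2\Bigl(\frac1{t_n}-q(\w)\Bigr)\z\\
+\gamma(\z^2+1)+\pi\varrho'(\z-i)+o(\gamma+\varrho')-\int\frac{D_n(b)\,db}{(\z-b)^2}.
\end{multline}
The last integral has modulus at most $\pi M/\Im\z$.

(a) Here $\varrho'\to\varrho$. Moreover, $\gamma=1$ in case (1) and $\gamma\to0$ in case (2). By \eqref{q} with $\eta=L$ and $\eta'=\ell$, the terms before the integral add up to
\[
\gamma\z^2+(L/\ell)^2\lambda_n\z-i\pi\varrho+o(1).
\]
Since $nL^{\kappa+1}\to0$, we have $nL\psi(x_n+Lb)\to\varrho$ locally uniformly in $b$. By Assumption 2, the sequence $\xi_n$ is therefore vaguely precompact, and its limit $\xi$ has density $\varrho$. Up to additive constants, which do not affect the integral, $D_n$ converges boundedly and almost everywhere to a primitive $D$ of $\xi-\varrho\,db$. Another integration by parts gives
\[
-i\pi\varrho-\int\frac{D(b)\,db}{(\z-b)^2}=\lim_{R\to\infty}\sum_{a\in\xi,\ |a|\le R}\frac1{\z-a}=\frac{S_\xi'(\z)}{S_\xi(\z)}.
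\]
This proves the claims on $V_n$ and $S_\xi$. In case (1), $\beta$ is of order $n^{1/3}$. In case (2), \eqref{G1} shows $\lambda_n=o(n\ell^2+\varrho_n)$. As $\varrho_n=\O(\sqrt{\lambda_n})$, it follows that $\beta=n\ell^2/(t_n\lambda_n)\to\infty$.

(b) For fixed $\eta>0$ we have $q(x_n+i\eta)\to q(i\eta)<1/\tc$, so $L\to0$. The first two terms of \eqref{V} vanish and $\Lambda=\gamma+\varrho'\to\infty$, which gives the limit. Since $1/t_n=q(\w)\ge c_1\psi(x_n)/L$, we have $\beta\ge c_1\Lambda$.

(c) Now $\gamma=\Lambda$ and $\psi(x_n)=\O(\ell^2)$, so $\varrho'=o(\Lambda)$. By \eqref{q}, $1/t_n-q(\w)=o(L)$. Integrating $\Im G'$ from \eqref{G12} between the heights $\ell$ and $L$ gives $\Re G(\w)-g\sim-IL^2$. It remains to insert these estimates into \eqref{V}.
\end{proof}

\section{The Local Limits: Proof of Theorems \ref{thm:local} and \ref{thm:life}}\label{sec:local}

\subsection{Choice of Contours}\label{sec:contours}
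We write \eqref{Kn} in the coordinates \eqref{frame} and substitute $z=x+L\z$, $w=x+L\w$. We multiply by the Jacobian $L/\beta$ and by the gauge factor $e^{\chi(\tau_1,u)-\chi(\tau_2,v)}$, where $\chi(\tau,u)=ng^2t(\tau)/2+ngLu/\beta$. With $\theta_j=(1+\tau_j/\beta)^{-1}$, expanding the squares gives the exact formula
\begin{equation}\label{Khat}
\widehat K_n(\tau_1,u;\tau_2,v)=\sqrt{\theta_1\theta_2}\,e^{\frac{\theta_2v^2-\theta_1u^2}{2\beta}}
J^{E_n}_{\theta_1\tau_1,\theta_2\tau_2}(\theta_1u,\theta_2v)-p_{\tau_1-\tau_2}(u-v).
\end{equation}
The loops may be opened to $\Gamma_\pm$ because of the factor $e^{-\theta_1\beta\w^2/2}$. Since $\beta\to\infty$, it suffices to find the locally uniform limit of $J^{E_n}$.

We call a function $E(\z)={\rm const}\cdot e^{\alpha\z+\beta\z^2/2}\prod_j(\z-a_j)$ a \emph{symbol} if $\alpha$ is real, $\beta>0$, and there are finitely many $a_j$, all real. Let $\mathcal H_{c,r}$ be the hyperbola $(\Im\w)^2=r^2+(\Re\w-c)^2/3$. The next lemma shows that vertical lines and these hyperbolas are suitable contours for every symbol.

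\begin{lemma}\label{lem:contour}
Let $E$ be a symbol and $\w_0=c+ir\in\C_+$. Write $(E'/E)(\w_0)=A+ihr$ with $A,h\in\R$, and set $\widetilde E(\z)=E(\z)e^{-A(\z-c)-h(\z-c)^2/2}$. Then
\begin{equation}\label{fact}
\frac{\widetilde E'(\z)}{\widetilde E(\z)}=((\z-c)^2+r^2)\,\Theta(\z),\qquad\Theta(\z)=\sum_j\frac1{|\w_0-a_j|^2(\z-a_j)}.
\end{equation}
We have $|\widetilde E|\le|\widetilde E(\w_0)|$ on $c+i\R$ and $|\widetilde E|\ge|\widetilde E(\w_0)|$ on $\mathcal H_{c,r}$. If $\w_0=i$, then on the upper halves of both curves
\begin{equation}\label{quad}
\bigl|\log|\widetilde E(\z)/\widetilde E(i)|\bigr|\ge c_1|\Im\Theta(i)|\,|\z-i|^2,
\end{equation}
with an absolute constant $c_1$.
\end{lemma}

\begin{proof}
As in \eqref{rep}, $E'/E-((\z-c)^2+r^2)\Theta$ is a real affine function. Its value at $\w_0$ identifies it, and \eqref{fact} follows.

The polynomial $Q=(\z-c)^3/3+r^2(\z-c)$ is purely imaginary on both curves, and $\Im\Theta\le0$ on $\C_+$. Along the upper halves of the curves we therefore have
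\[
d\log|\widetilde E|=\Re(\Theta\,dQ)=|\Im\Theta|\,d\Im Q .
\]
Let $y=\Im\z$. On the line, $\Im Q=r^2y-y^3/3$ increases for $0<y<r$ and decreases for $y>r$. On the hyperbola, $\Im Q=\frac83y^3-2r^2y$ increases for $y\ge r$. This proves the two inequalities, the lower half plane following by symmetry. For \eqref{quad}, integrate the bound $|\Im\Theta(\z)|\ge|\Im\Theta(i)|\,y/(1+|\z|^2)$, which follows from $|\z-a|^2\le(1+|\z|^2)(1+a^2)$.
\end{proof}

\begin{lemma}\label{lem:cubic}
Let $f_n$ be symbols, $\Lambda\to\infty$, and $\varphi$ a real cubic polynomial. Suppose that $f_n'/(\Lambda f_n)\to\varphi'$ locally uniformly on $\C_+$, and normalize $\log|f_n(i)|=\Lambda\Re\varphi(i)$. Then $\Lambda^{-1}\log|f_n|-\Re\varphi$ is
\begin{enumerate}
\item at most $o(1)(1+|\z|^2)$ on any fixed vertical line,
\item at least $-o(1)(1+|\z|^2)$ on any fixed hyperbola $\mathcal H_{c,r}$,
\item $o(1)$ on any compact set whose distance from the zeros of $f_n$ is bounded below.
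\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:contour} to $f_n$. The numbers $A/\Lambda$ and $h/\Lambda$ have limits $A_0,h_0$. The polynomial $\varphi-A_0(\z-c)-h_0(\z-c)^2/2$ is a real multiple of $Q$ plus a constant, so its real part is constant on both curves. This gives (1) and (2).

For (3), take $\w_0=i$. Then $\Theta(i)/\Lambda$ has a real limit. On sets as in (3) we have $|\Theta(\z)-\Theta(i)|\le C|\Im\Theta(i)|=o(\Lambda)$, so $f_n'/(\Lambda f_n)\to\varphi'$ uniformly there. Now integrate along vertical segments.
\end{proof}

\subsection{The Front and the Crystal}
By Proposition \ref{prop:V} (a), after multiplying $E_n$ by constants we have $E_n\to E$ on $\C_+$. Lemma \ref{lem:contour} with $r=1$ shows that the $E_n$ are locally bounded on $\C$. By Vitali's theorem, $E_n\to E$ locally uniformly on $\C$.

For $r\ge1$, the quantity $h=r^{-1}\Im(E'/E)(c+ir)$ equals $2c+\lambda+\O(1/r)$ in case (1), and $1+\O(1/r)$ in case (2). Admissible parameters thus exist for the stated ranges of $\tau_1,\tau_2$. Fix such parameters. We have $\Re(\z-c)^2=-(\Im\z)^2$ on $\Sigma$ and $\Re(\w-c)^2=\frac23(\Re\w-c)^2-r^2$ on $\mathcal H_{c,r}$. For large $n$, Lemma \ref{lem:contour} therefore bounds the integrand of $J^{E_n}$ by $Ce^{-c_1(|\z|^2+|\w|^2)}$. On the vertical segments of $\Gamma_\pm$ we use that $E$ has no zeros there. Dominated convergence gives $J^{E_n}\to J^E$, which proves parts (1) and (2) of Theorem \ref{thm:local}. Since $J^{E_n}$ does not depend on $c,r,\delta$, neither does $J^E$.

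\subsection{The Bulk}
We work along a subsequence as in Proposition \ref{prop:V} (b). By Hurwitz's theorem, $V_n$ has a zero tending to $i$. A real affine substitution tending to the identity moves this zero to $i$. It changes the arguments of $J^{E_n}$ by $o(1)$ and produces a factor $1+o(1)$. So we may assume $V_n(i)=0$.

Let $d(\z)$ be the distance from $\z$ to $\{\pm i\}$. We will find a $\z$-contour and a hyperbola for $\w$ which meet only at $\pm i$, transversally, and on which
\begin{equation}\label{descent}
|E_n(\z)/E_n(\w)|\le e^{-c_1\Lambda(d(\z)^2+d(\w)^2)}.
\end{equation}
Replacing $\Gamma_-\cup\Gamma_+$ by the full hyperbola produces a residue at $\w=\z$, for $\z$ between $-i$ and $i$. Its contribution is the integral in the definition of $\mathbb K^{\sin}$. By \eqref{descent}, the remaining double integral is $\O(\Lambda^{-1/2})$. This proves Theorem \ref{thm:local} (3), once the contours are found.

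If $\sigma>0$, take $i\R$ and $\mathcal H_{0,1}$. In Lemma \ref{lem:contour} we have $A=h=0$ and $|\Im\Theta(i)|\sim\pi\sigma\Lambda/2$, so \eqref{descent} follows from \eqref{quad}.

If $\sigma=0$, Lemma \ref{lem:cubic} applies with $\varphi=\z^3/3+\z$, for which $\Re\varphi(x+iy)=x(x^2/3-y^2+1)$. Take the hyperbola with $c=1$ and $r^2=2/3$. It passes through $\pm i$, and on it $\Re\varphi=2x^2/3$. For $\z$, take the polygon through $-\frac12$, $-\frac12+\frac i2$, $1+2i$, $1+i\infty$, together with its mirror image. On its slanted side $\Re\varphi=-2x^2(1+x/3)$, and on the whole polygon $\Re\varphi\le-c_1d^2$. Away from $\pm i$, \eqref{descent} follows from Lemma \ref{lem:cubic}. Near $\pm i$ it follows from $\Lambda^{-1}\log|E_n/E_n(i)|=\Re\varphi+o(d^2)$, which holds because $V_n(i)=0$.

\subsection{Completeness}
Let $x_n=\Phi_{t_n}^{-1}(y_n)$, $\eta_n=\eta_{t_n}(x_n)$ and $\w_n=x_n+i\eta_n$. Then $\w_n+t_nG(\w_n)=y_n$ and $|G(\w_n)|^2\le q(\w_n)\le1/t_n$, so $\w_n$ is bounded. By Fatou's lemma and uniform integrability, any limit point $\w$ satisfies $q(\w)\le1/\tc$ and $\w+\tc G(\w)=y_{\rm cr}$. By injectivity, $\w=0$.

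If part (3) applies along a subsequence, we are done. Otherwise $n\eta_n(\eta_n^2+\psi(x_n))$ is bounded, which means $\eta_n/\ell\le C/(1+\varrho_n)$. For bounded $v>0$, formula \eqref{q} reads
\begin{equation}\label{qq}
n\ell^2\Bigl(\frac1{t_n}-q(x_n+i\ell v)\Bigr)=\lambda_n-\frac{\pi\varrho_n}v+o\Bigl(1+\frac{\varrho_n}v\Bigr).
\end{equation}
The left side is nonnegative at $v=C/(1+\varrho_n)$, so $\lambda_n\ge c_1\varrho_n^2-o(1)$. Hence part (1) or (2) applies along a subsequence. Let $L$ be the corresponding length, and let $\varrho'=nL\psi(x_n)=\O(1)$.

We have $\eta_n\le CL$. This is clear in case (1). In case (2), it holds because \eqref{qq} is positive when $v$ is a large multiple of $\lambda_n^{-1/2}$. If $x_n\neq0$, then $\eta_n>0$ and \eqref{qq} vanishes at $v=\eta_n/\ell$. This gives $\eta_n\ge c_1\ell\varrho_n/(1+|\lambda_n|)\ge c_1\varrho'L$. By \eqref{G12}, $\Im G'(x_n+i\eta)=\O(\eta+\psi(x_n)/\eta)$. So the coordinate of $y_n$ is
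\[
nL(\Re G(\w_n)-g)=\O\bigl(nL^3+\varrho'(1+|\log\varrho'|)\bigr)=\O(1),
\]
where the term with $\varrho'$ is absent if $x_n=0$. This completes the proof of Theorem \ref{thm:local}.\qed

\subsection{Proof of Theorem \ref{thm:life}}
We first check that the limits in question are different processes. Suppose that two of our kernels, $J-p$ and $\widetilde J-p$, have the same correlation functions. For $\tau_1>\tau_2$, the two-point functions give $(J_{12}-p)J_{21}=(\widetilde J_{12}-p)\widetilde J_{21}$, where $J_{12}=J_{\tau_1,\tau_2}(u,v)$ and $J_{21}=J_{\tau_2,\tau_1}(v,u)$. The functions $J$ and $\widetilde J$ are analytic at $\tau_1=\tau_2$, whereas $p$ has a branch point there. Hence $J=\widetilde J$.

Shifts, shears and Brownian scaling act, up to a gauge factor, as follows. They replace $e^{\z^3/3}$ by the exponential of another real cubic. In $\mathbb K^{\sin}$, they replace the endpoints $\pm i$ by another conjugate pair.

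By \eqref{JE}, $e^{cv}J^E(u,v)$ is bounded in $v\in\R$ for an open set of values of $c$. For a sine kernel this holds for only one value. So $\mathbb K^E$ never gives a sine process. Next, $(\partial_u+\partial_v)J^E$ is the product of a function of $u$ and of $\int_\Sigma E(\z)e^{-\tau_2\z^2/2-v\z}d\z$. For an Airy kernel this product is not identically zero. For very negative times we may use the same line $\Sigma$ for both kernels. Fourier inversion then shows that $\mathbb K^E$ gives the Airy line ensemble only if $E$ is the exponential of a cubic.

(1) The Airy line ensemble thus arises exactly in case (1) of Theorem \ref{thm:local} with $\xi$ empty. This forces $\varrho=0$, and it implies
\[
x_n=o(n^{-2/(3\kappa)}),\qquad t_n=T_n(x_n)+\O(\ell),\qquad\min_j|X_j(0)-x_n|/\ell\to\infty.
\]
By \eqref{Tn}, the stated conditions on $t_n$ follow. Conversely, under these conditions \eqref{Tn} allows us to solve $T_n(x_n)=t_n$ with $x_n=o(n^{-2/(3\kappa)})$. Then $\lambda_n=0$, $\varrho_n\to0$, and $\xi$ is empty.

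(2) Case (1) or (2) of Theorem \ref{thm:local} occurs along a subsequence if and only if
\begin{equation}\label{nonsine}
\lambda_n\ge c_1\varrho_n^2-C
\end{equation}
along a subsequence, for some constants. By \eqref{G1},
\[
I\ell\lambda_n=-\frac{t_n-\tc}{t_n\tc}+(2I+o(1))x_n+o\bigl(\ell(1+\varrho_n)\bigr),
\]
and $\ell\varrho_n^2$ is of exact order $n|x_n|^{2\kappa}$. So \eqref{nonsine} implies
\[
\frac{t_n-\tc}{t_n\tc}\le C|x_n|-c_1n|x_n|^{2\kappa}+C\ell\le C'n^{-1/(2\kappa-1)}.
\]
Conversely, suppose $t_n-\tc\le Cn^{-1/(2\kappa-1)}$ along a subsequence. Take $x_n=C'n^{-1/(2\kappa-1)}$ with $C'$ large. Then $\varrho_n^2$ is of order $x_n/\ell\to\infty$, and $\lambda_n\ge x_n/\ell$. Hence \eqref{nonsine} holds.\qed

\section{The Labelled Paths: Proof of Theorem \ref{thm:paths}}\label{sec:paths}

\subsection{Counting the Paths above a Level}
To a symbol $E$ with parameters $\alpha,\beta,a_j$ we attach the matrix
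\begin{equation}\label{H}
H=\beta\diag(a_j)+\sqrt\beta\,W+\alpha,
\end{equation}
where $W$ is a GUE matrix with entries of variance one. By \eqref{Khat}, its eigenvalues have the kernel $J^E_{0,0}$. For the symbol $E_n$ of a frame, they are distributed as the $U_j(0)$. Let $N(u)$ be the number of eigenvalues of $H$ above $u$.

Fix $u$ and put $f(\z)=E(\z)e^{-u\z}$. On $L^2(\Sigma,|d\z|/2\pi)$ we use the bilinear pairing and the vectors $e_\w(\z)=\sqrt{f(\z)}/(\z-\w)$, with any branch of the root. For a contour $\gamma$ which avoids $\Sigma$ and the zeros, let
\[
\A_\gamma=\frac1{2\pi i}\int_\gamma e_\w\otimes e_\w\,\frac{d\w}{f(\w)}.
\]
By the residue theorem, the rank of $\A_\gamma$ is at most the number of zeros enclosed by $\gamma$. Its trace norm satisfies
\begin{equation}\label{norm}
\|\A_\gamma\|_1\le\operatorname{dist}(\gamma,\Sigma)^{-2}\int_\Sigma|f|\,|d\z|\int_\gamma|f|^{-1}|d\w| .
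\end{equation}

\begin{lemma}\label{lem:det}
Let $n_+=\#\{j:a_j>c\}$. For $s\neq0$,
\[
\E\,s^{N(u)-n_+}=\det\bigl(1+(s-1)\A_{\Gamma_-}+(1-s^{-1})\A_{\Gamma_+}\bigr).
\]
\end{lemma}

\begin{proof}
By continuity we may assume that the zeros are simple. Taking residues gives $J^E_{0,0}(v,v')=\sum_jQ_j(v)P_j(v')$, where
\[
Q_j(v)=\frac{e^{a_jv}}{E'(a_j)},\qquad P_j(v)=\frac1{2\pi i}\int_\Sigma\frac{E(\z)e^{-v\z}}{\z-a_j}\,d\z .
\]
Hence $\E\,s^{N(u)}=\det(\delta_{ij}+(s-1)\int_u^\infty P_iQ_j)$. By Laplace inversion, $\int_\R P_iQ_j=\delta_{ij}$.

Put $B_{ij}=(e_{a_i},e_{a_j})/f'(a_j)$. Integrating first in $v$, we find $\int_u^\infty P_iQ_j=B_{ij}$ if $a_j<c$, and $\int_{-\infty}^uP_iQ_j=-B_{ij}$ if $a_j>c$. In the first case, column $j$ of the matrix is $\delta_{ij}+(s-1)B_{ij}$. In the second, it is $s(\delta_{ij}+(1-s^{-1})B_{ij})$. Extract the factors $s$ and use $\det(1+XY)=\det(1+YX)$.
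\end{proof}

\begin{lemma}\label{lem:gap}
Let $E_n$ be symbols and $\Lambda\to\infty$, with
\begin{equation}\label{wide}
E_n'/(\Lambda E_n)\to\z^2\quad\text{locally uniformly on }\C_+ .
\end{equation}
If the zeros avoid a fixed neighborhood of $c>0$, then $N(c^2\Lambda)=\#\{j:a_j>c\}$ with probability tending to one.
\end{lemma}

\begin{proof}
Replacing $E_n(\z)$ by $E_n(c\z)$ multiplies $H$ by $c$ and $\Lambda$ by $c^3$. So we may assume $c=1$. Lemma \ref{lem:cubic} applies to $f=E_ne^{-\Lambda\z}$ with $\varphi=\z^3/3-\z$. Take $\delta<1$ small and $r=\delta/2$. On $\Sigma$ we have $\Re\varphi=\varphi(1)-(\Im\z)^2$. On $\Gamma_\pm$ we have, with $x=\Re\w$,
\[
\Re\varphi(\w)-\varphi(1)\ge\tfrac23(x-1)^2-r^2x\ge\tfrac16(x-1)^2 .
\]
Thus \eqref{norm} gives
\begin{equation}\label{small}
\|\A_{\Gamma_\pm}\|_1\le e^{-c_1\Lambda}.
\end{equation}
The determinant in Lemma \ref{lem:det} therefore tends to $1$ uniformly on $|s|=1$. Its average over this circle is the probability in question.
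\end{proof}

Note that \eqref{wide} is preserved if $o(\Lambda)$ real zeros are added, removed or moved.

\subsection{Proof of Theorem \ref{thm:paths}}
Let $\tau_n\to\tau$. We claim that
\begin{equation}\label{label}
\lim_{u\to\infty}\limsup_{n\to\infty}\P\bigl(\#\{j:U_j(\tau_n)>u\}\neq n-k\bigr)=0 .
\end{equation}
Otherwise this probability is bounded below along a subsequence, for some $u=u_n\to\infty$. We may take $u_n$ to grow so slowly that $u_n=o(n^{2/3})$ and no $a_j$ lies in $(K,2\sqrt{u_n}]$. Consider the frame with the same $x_n$ and $g$, with time $t_n(\tau_n)$, and with length $\ell\sqrt{\theta u_n}$, where $\theta=t_n/t_n(\tau_n)\to1$. The level $u_n$ corresponds to the level $\Lambda$ in this frame. Proposition \ref{prop:V} (c) and Lemma \ref{lem:gap} with $c=1$ now give a contradiction.

By Theorem \ref{thm:local} (1) and Hadamard's inequality, the point processes at finitely many fixed times converge jointly in law. The same holds at a single time $\tau_n\to\tau$. By \eqref{label}, the limit has a largest particle at each time. It also has infinitely many particles. This is known for the Airy process. In general it follows from Cauchy interlacing, since deleting the finitely many rows and columns belonging to $\xi$ leads to an Airy limit. Using \eqref{label} once more, we conclude that $(U_k,U_{k-1},\dots)$ converges in finite-dimensional distributions. Also, for each of these paths $U$, the limit law of $U(\tau_n)$ depends only on $\tau$.

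For tightness we use \cite[Theorem 5.1]{BL}. It states that if a probability measure has a log-concave density with respect to a Gaussian measure, then the centered absolute moments of order at least one of any linear functional are at most the Gaussian ones. Let the initial points be distinct and $s<t$. With respect to independent Brownian motions, the density of $(X(s),X(t))$ is a constant times $\prod_{i<j}(X_j(t)-X_i(t))$ times the conditional probability of no collision up to time $t$. The product is log-concave on the Weyl chamber. The probability is log-concave by Pr\'ekopa's theorem, since non-collision is a convex condition on the paths. Hence, with $m_n(\tau)=\E(U(\tau)-U(0))$,
\[
\E\bigl|U(\tau)-m_n(\tau)-U(\tau')+m_n(\tau')\bigr|^4\le3|\tau-\tau'|^2 .
\]
This extends to coinciding initial points by continuity. By Kolmogorov's criterion, $U-m_n$ is tight in $C(\R)$. In particular $m_n(\tau)$ is bounded for each $\tau$. If $\tau_n\to\tau$, then $U(\tau_n)-U(\tau)-(m_n(\tau_n)-m_n(\tau))$ tends to $0$ in probability. Since $U(\tau_n)$ and $U(\tau)$ have the same limit law, $m_n(\tau_n)-m_n(\tau)\to0$. So the $m_n$ are locally equicontinuous, $U$ is tight, and part (1) follows.

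For part (2), use Proposition \ref{prop:V} (c) with $L=X_{k+1}(0)-x_n$, which satisfies $\ell\ll L\ll1$. In this frame there is a zero at $1$ and none in $(0,1)$. By Assumption 2 this implies $nL(|x_n|+L)^\kappa=\O(1)$, so the number of zeros in $[0,2]$ is bounded. Along a subsequence they converge. Apply Lemma \ref{lem:gap} with $c$ slightly smaller and slightly larger than $1$. It shows that $U_{k+1}(0)/\Lambda\to1$ in probability in this frame. The level $\Lambda$ corresponds to the distance $It_nL^2$ from the center of the frame. By part (1), $X_k(t_n)$ is within $\O(\ell^2)=o(L^2)$ of the center in probability.\qed

\section{The Upper Tail: Proof of Theorem \ref{thm:tail}}\label{sec:tail}

We pass to the frame of Proposition \ref{prop:V} (c) with $L=\ell\sqrt{u_n}$, so that $\Lambda=u_n^{3/2}$ and \eqref{wide} holds. From now on, the $a_j$ are the zeros in this frame. Let $\varphi=\z^3/3-\z$ and
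\[
\I(a)=\int_a^\infty(1-b^2)_+db,\qquad\mathcal S=\sum_{j\ge k}\I(a_j),\qquad\mathsf p=\P\bigl(N(\Lambda)\ge n-k+1\bigr).
\]
The function $\I$ is $1$-Lipschitz. It equals $\varphi(a)-\varphi(1)$ on $[-1,1]$ and $4/3$ to the left of $-1$. We have to show that $-\log\mathsf p\sim\Lambda\mathcal S$.

Put $m=1+nL(|x_n|+L)^\kappa$. Since $\kappa>2$ and $|x_n|^\kappa=\O(\ell^2)$, we have $m=o(\Lambda)$. By Assumptions 1 and 2, for any fixed interval $D\subset[-4,4]$ of positive length,
\begin{equation}\label{count}
c_Dm-C\le\#\{j:a_j\in D\}\le C|D|m+C,
\end{equation}
with $c_D>0$. Also $\I(a_k)\ge2/3$, so $\mathcal S$ is of exact order $m$. It is thus enough to prove
\begin{equation}\label{goal}
|\log\mathsf p+\Lambda\mathcal S|\le C\e\Lambda m
\end{equation}
for every small $\e>0$ and all large $n$, with $C$ independent of $\e$. We may pass to subsequences. By \eqref{H} and Weyl's inequality, $\mathsf p$ is nondecreasing in each $a_j$.

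\subsection{The Upper Bound}\label{sec:upper}
Let $1/\e$ be an even integer. Move each zero in $[-2,2]$ up to the next odd multiple of $\e$. This does not decrease $\mathsf p$, preserves \eqref{wide}, and changes $\mathcal S$ by $\O(\e m)$. Let $k'=\#\{j:a_j<1\}$ and $\nu=k'-k+1$. The event in question is $N(\Lambda)-n_+\ge\nu$, where $n_+=n-k'$.

Use the contours from the proof of Lemma \ref{lem:gap}. Deform $\Gamma_-$ into small circles around the zeros in $(-1,1)$ and a contour $\Gamma_0$. The latter consists of a vertical segment through $-1$ and the part of the hyperbola to its left. On the segment $\Re\varphi=\varphi(-1)+(\Im\w)^2$, and on the rest of $\Gamma_0$ it is larger and grows quadratically. By Lemma \ref{lem:cubic} and \eqref{norm}, for large $n$,
\[
\|\A_{\Gamma_0}\|_1\le e^{-\Lambda(4/3-\e)},\qquad\|\A_\gamma\|_1\le e^{-\Lambda(\I(a)-\e)}\quad\text{for the circle $\gamma$ around $a$}.
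\]
The rank of the second operator is at most the multiplicity of $a$.

For trace class operators we have $|\det(1+X)|\le\det(1+|X|)$ and, by \cite{SS},
\[
\det(1+|X+Y|)\le\det(1+|X|)\det(1+|Y|).
\]
Let $|z_1|\le s:=e^{\Lambda(\I(a_k)-2\e)}$ and $|z_2|\le e^{c_1\Lambda}$, with $c_1$ from \eqref{small}. Then
\begin{equation}\label{detbound}
|\det(1+z_1\A_{\Gamma_-}+z_2\A_{\Gamma_+})|\le C\prod_{|a_j|<1}\bigl(1+se^{-\Lambda(\I(a_j)-\e)}\bigr)\le s^\nu e^{-\Lambda(\mathcal S-C\e m)} .
\end{equation}
To see the last step, note that the $o(\Lambda)$ factors with $j\le k$ are at most $1+e^{-\e\Lambda}$. Each factor with $k<j\le k'$ is at most $2se^{-\Lambda(\I(a_j)-2\e)}$. Finally, $1=se^{-\Lambda(\I(a_k)-2\e)}$.

By Markov's inequality, Lemma \ref{lem:det} and \eqref{detbound},
\[
\mathsf p\le s^{-\nu}\,\E\,s^{N(\Lambda)-n_+}\le e^{-\Lambda(\mathcal S-C\e m)}.
\]

\subsection{The Lower Bound for Bounded $m$}
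Along a subsequence, the number of zeros in $[-4,4]$ is constant and these zeros converge. Move them down by at most $\e$, so that they become simple, independent of $n$, and different from $\pm1$. This does not increase $\mathsf p$, and it changes $\mathcal S$ by $\O(\e)$. Define $k'$ and $\nu$ as before. We may assume that $\nu$ and $\mathcal S$ are constant. Note that $a_{k+1}>-1$.

Expand $\det(1+z_1\A_{\Gamma_-}+z_2\A_{\Gamma_+})=\sum_{i,j}d_{ij}z_1^iz_2^j$. For the present zeros, \eqref{detbound} holds with any small $\e'>0$ in place of $\e$, and with $c_1$ independent of $\e'$. Cauchy's estimate gives
\[
|d_{ij}|\le e^{-\Lambda(\mathcal S-C\e')}e^{-c_1\Lambda(i-\nu+j)}\qquad(i\ge\nu).
\]
The coefficient of $s^\nu$ in $(s-1)^i(1-s^{-1})^j$ is zero for $i<\nu$, equals $1$ for $i=\nu$, and has modulus at most $2^{i+j}$. Taking $\e'$ small, we obtain from Lemma \ref{lem:det}
\begin{equation}\label{lead}
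\mathsf p\ge\P(N(\Lambda)-n_+=\nu)=d_{\nu0}+\O(e^{-\Lambda(\mathcal S+c_1/2)}).
\end{equation}
By the Fredholm expansion and Andr\'eief's identity,
\[
d_{\nu0}=\frac1{(\nu!)^2(2\pi i)^{2\nu}}\int_{\Sigma^\nu}\int_{\Gamma_-^\nu}
\det\Bigl(\frac1{\z_j-\w_l}\Bigr)^2\prod_{j=1}^\nu\frac{f(\z_j)}{f(\w_j)}\,d\w\,d\z .
\]
Replace each $\Gamma_-$ by $\Gamma_0$ and the residues in $(-1,1)$. No residue is used twice, because the determinant would vanish. Assign the cost $\I(a)$ to a residue at $a$, and the cost $4/3$ to each use of $\Gamma_0$. By Lemma \ref{lem:cubic}, each term is at most $\exp(-\Lambda\cdot\text{total cost}+o(\Lambda))$. Up to permutations, exactly one term has the minimal cost $\mathcal S$. It uses $a_k,\dots,a_{k'}$, with $\Gamma_0$ in place of $a_k$ if $a_k<-1$.

We evaluate this term by Laplace's method. Near $\pm1$, the function $f'/(\Lambda f)$ is analytic, is real on $\R$, and converges to $\z^2-1$. It therefore has simple real zeros tending to $\pm1$, and we deform the contours locally to pass vertically through them. The real part of $\varphi$ has a unique nondegenerate maximum on $\Sigma$ at $1$, and a unique nondegenerate minimum on $\Gamma_0$ at $-1$. The squared Cauchy determinant is $\prod_{j<l}(\z_j-\z_l)^2$ times an analytic function which does not vanish at the saddle. The resulting Gaussian integral $\int\prod_{j<l}(y_j-y_l)^2e^{-\sum y_j^2}dy$ is positive, and the rescaling contributes a fixed power of $\Lambda$. Moreover, $\Lambda^{-1}\log|f'(a_j)|\to\varphi(a_j)$, by Lemma \ref{lem:cubic} (3) and the mean value property. The term thus has modulus $e^{-\Lambda(\mathcal S+o(1))}$, and so has $d_{\nu0}$. By \eqref{lead}, this proves \eqref{goal} for bounded $m$.

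\subsection{The Lower Bound for $m\to\infty$}
Here we change the measure in the matrix model. By \eqref{count}, $a_k\to0$. Let $H'$ be obtained from $H$ by deleting all rows and columns with $|a_j|\le4$. Its symbol satisfies \eqref{wide}. By Lemma \ref{lem:gap}, with probability tending to one,
\begin{equation}\label{good}
H'\text{ has no eigenvalue in }(\e^2\Lambda/2,15\Lambda],\text{ and has }\#\{j:a_j>4\}\text{ eigenvalues above it.}
\end{equation}

\emph{Step 1: the resolvent of $H'$.} Add to $H'$ one row and column as in \eqref{H}, with a fixed parameter $a\in(0,4)$. The Schur complement at the level $v\Lambda$, for $0<v<16$, is $\beta(a-Z(v))$, where
\[
Z(v)=\frac{v\Lambda-\alpha}\beta-\frac{w_0}{\sqrt\beta}+w^*(H'-v\Lambda)^{-1}w .
\]
Here $w_0$ is a standard real Gaussian and $w$ is a standard complex Gaussian vector. The new matrix has one more eigenvalue above $v\Lambda$ than $H'$ exactly when $a>Z(v)$. Applying Lemma \ref{lem:gap} to both matrices, for $a\neq\sqrt v$, shows that $Z(v)\to\sqrt v$ in probability.

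Given $H'$, the variable $Z(v)$ is a sum of a Gaussian and of multiples of independent exponentials, so its law is log-concave. A log-concave variable lies on either side of its mean with probability at least $1/e$ \cite[Lemma 5.4]{LV}. Hence the conditional mean $\bar Z(v)$ also tends to $\sqrt v$ in probability. We have
\[
\bar Z(v)=\frac{v\Lambda-\alpha}\beta+\Tr(H'-v\Lambda)^{-1},\qquad
\bar Z'(v)=\Lambda\Bigl(\frac1\beta+\Tr(H'-v\Lambda)^{-2}\Bigr).
\]
Under \eqref{good}, $\bar Z'$ is positive and convex on $(\e^2/2,15)$. Such functions are locally equicontinuous when their integrals are locally bounded. So there are events of probability tending to one on which \eqref{good} holds and
\begin{equation}\label{Zbar}
\bar Z(v)=\sqrt v+o(1),\qquad\bar Z'(v)=\frac1{2\sqrt v}+o(1),\qquad\text{uniformly on }[\e^2,1].
\end{equation}
We fix such an $H'$ and put $R=(H'-\Lambda)^{-1}$. The spectrum of $\Lambda R$ lies in $[-2,1/14]$, and $1/\beta+\Tr R^2\le1/\Lambda$.

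\emph{Step 2: the change of measure.} Restore the rows and columns with indices in the set $\mathcal J=\{j\ge k:a_j\le4\}$, which has $\O(m)$ elements. The Schur complement at the level $\Lambda$ is $\beta(\diag(a_j)-\mathbf Z)$, where
\[
\mathbf Z_{ij}=\frac{\Lambda-\alpha}\beta\,\delta_{ij}-\frac{W_{ij}}{\sqrt\beta}+w_i^*Rw_j\qquad(i,j\in\mathcal J),
\]
with independent standard complex Gaussian vectors $w_j$. If it is positive definite, then this principal submatrix has $n-k+1$ eigenvalues above $\Lambda$. By interlacing, $H$ has at least as many. We change the laws of the pairs $(W_{jj},w_j)$ independently, in one of two ways.

If $a_j\ge2\e$, let $\sqrt{v_j}=\min(a_j-\e,1)$ and tilt by the factor $\exp(-(1-v_j)\Lambda\mathbf Z_{jj})$. This shifts the mean of $W_{jj}$. It gives $w_j$ the covariance $(H'-\Lambda)(H'-v_j\Lambda)^{-1}$, which is positive and at most $2/\e^2$. The new mean of $\mathbf Z_{jj}$ is $\bar Z(v_j)$. By \eqref{Zbar}, the relative entropy is
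\[
\Lambda\int_{v_j}^1(1-v)\bar Z'(v)\,dv=\Lambda\bigl(\I(\sqrt{v_j})+o(1)\bigr)\le\Lambda(\I(a_j)+2\e).
\]

If $a_j<2\e$, give $W_{jj}$ the mean $4\Lambda/\sqrt\beta$. Give $w_j$ the covariance $1-4\Lambda R$, whose spectrum lies in $[5/7,9]$. The new mean of $\mathbf Z_{jj}$ is $\bar Z(1)-4\bar Z'(1)=-1+o(1)$. Since $y-1-\log y\le(y-1)^2$ for $y\ge1/2$, the relative entropy is at most $16\Lambda^2(1/\beta+\Tr R^2)\le16\Lambda$. By \eqref{count}, there are at most $C\e m$ such indices for large $n$.

Call the new measure $\mathbb Q$. Its relative entropy $\mathcal D$ is at most $\Lambda(\mathcal S+C\e m)$. The matrix $\E_{\mathbb Q}\mathbf Z$ is diagonal, with entries at most $a_j-\e/2$.

\emph{Step 3: concentration.} Let $y\in\C^{\mathcal J}$ be a unit vector. Under $\mathbb Q$, the vector $\sum_jy_jw_j$ is Gaussian, with a covariance which is bounded and commutes with $R$. Thus $y^*(\mathbf Z-\E_{\mathbb Q}\mathbf Z)y$ is the sum of a centered Gaussian of variance $1/\beta$ and a linear combination of independent centered exponentials. The coefficients are $\O(1/\Lambda)$, and so is the sum of their squares. By Bernstein's inequality,
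\[
\mathbb Q\bigl(|y^*(\mathbf Z-\E_{\mathbb Q}\mathbf Z)y|>\e/8\bigr)\le2e^{-c_\e\Lambda}
\]
for some $c_\e>0$. The unit sphere has a $1/4$-net with at most $9^{2|\mathcal J|}=e^{o(\Lambda)}$ points. Hence $\|\mathbf Z-\E_{\mathbb Q}\mathbf Z\|\le\e/4$ with $\mathbb Q$-probability tending to one. The event $\Omega$ that the Schur complement is positive definite therefore has $\mathbb Q(\Omega)\to1$. The entropy inequality gives
\[
\log\P(\Omega\mid H')\ge-\frac{\mathcal D+\log2}{\mathbb Q(\Omega)}\ge-\Lambda(\mathcal S+C\e m),
\]
uniformly over the matrices $H'$ fixed in Step 1. Averaging over $H'$ proves \eqref{goal}, and with it Theorem \ref{thm:tail}.\qed

\end{document}
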